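\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\V}{\mathbb V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[K-theory of Bernoulli shifts]{K-theory of noncommutative Bernoulli shifts over torsion-free groups}
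\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K-theory of $A^{\otimes G}\rtimes_r G$ is computed for every torsion-free group $G$ satisfying the Baum--Connes conjecture with coefficients, and every unital C*-algebra $A$ in the UCT class for which $K_0(A)$ is finitely generated or $[1_A]$ has finite order.
This includes the Cuntz algebras, where the answer involves the homology of $G$ with coefficients that vary with the degree.
For amenable $G$, the Bernoulli shifts of UCT Kirchberg algebras with torsion unit class are classified up to cocycle conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

The Bernoulli shift of a countable group $G$ with base a unital C*-algebra $A$ is the action on $A^{\otimes G}$ that permutes the tensor factors.
The K-theory of its crossed product was studied by Ohhashi for $G=\Z$ \cite{Ohhashi}, by Li for lamplighter groups \cite{Li}, and by Izumi for $G=\Z/2$ \cite{Izumi}.
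Chakraborty, Echterhoff, Kranz and Nishikawa then took up the general problem of computing $K_*(A^{\otimes G}\rtimes_r G)$ \cite{CEKN}; see also \cite{KN}, and \cite{Bunke} for a homotopy-theoretic approach aimed mainly at finite groups.

For $A$ satisfying the Universal Coefficient Theorem (UCT), the formula of \cite{CEKN} is a direct sum over the orbits of finite subsets of $G$.
It requires $[1_A]$ to split off a copy of $\Z$ from $K_0(A)$, and its variants require such a splitting after localization.
This is impossible when $[1_A]$ has finite order.
In particular, the Cuntz algebras $\cO_{n+1}$, $2\le n<\infty$, were left open.

This article solves the problem for torsion-free groups satisfying the Baum--Connes conjecture with coefficients.
Theorem \ref{thm:Main} gives the K-groups for all such $G$ and all $A$ in the UCT class with $K_0(A)$ finitely generated or $[1_A]$ of finite order.
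For instance, if $G\ne1$ and no prime dividing $n$ is the order of an element of $H_*(G;\Z)$, then
\begin{equation}
\label{eq:Cuntz}
K_i(\cO_{n+1}^{\otimes G}\rtimes_r G)\cong(\Z/n)^{(\N)}\oplus\bigoplus_{k\equiv i\ (2)}H_k(G;\Z/n^{k+1}).
\end{equation}
Here are some consequences, for $n\ge2$.
\begin{enumerate}
\item Although $n$ annihilates $K_*(\cO_{n+1}^{\otimes G})$, the K-theory of $\cO_{n+1}^{\otimes\Z^r}\rtimes\Z^r$ has exponent exactly $n^{r+1}$.
\item If the homology groups of $G$ are finitely generated and free, the crossed product determines each Betti number of $G$ separately.
\item If $G$ is amenable, the Bernoulli shifts of two unital UCT Kirchberg algebras with torsion unit classes are cocycle conjugate as soon as the algebras they act on are isomorphic.
\end{enumerate}
(The first two are read off from \eqref{eq:Cuntz}, and the third is Theorem \ref{thm:Conjugacy}.)
Groups with torsion are not treated.

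The idea of following a permutation through the K\"unneth formula appears in Tikuisis's work on approximately inner flips \cite{Tikuisis}, with signs corrected in \cite{EST}.
There, a geometric resolution of $A$ is tensored with itself in order to follow the flip through the K\"unneth formula, including its Tor term.
The flip exchanges the cross terms, and only a very small core can be fixed.
We follow the shift through a tensor product of resolutions indexed by $G$.
The cross terms are now permuted freely, and they give the first summand in \eqref{eq:Cuntz}.
The core that remains depends only on $G$ and one integer.

The role of the Tor term is already visible for $G=\Z$.
Let $w$ implement the shift, and let $s_0,\dots,s_n$ generate one copy of $\cO_{n+1}$.
Then $\sum_i s_iws_i^*=uw$, where $u=\sum_i s_i\otimes s_i^*$ lies in two adjacent factors.
Hence $n[w]=[u]$ in $K_1$ of the crossed product.
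The class of $u$ generates $K_1(\cO_{n+1}\otimes\cO_{n+1})\cong\Tor(\Z/n,\Z/n)$, and it is the class on which the flip is computed in \cite[Section 1]{EST}.
This relation is the source of the summand $\Z/n^2$.

In Section \ref{sec:Family} we define the groups that describe the core and state the main theorem.
Section \ref{sec:Homology} compares these groups with ordinary homology.
Section \ref{sec:Kunneth} treats the shift and the K\"unneth formula, and Section \ref{sec:Model} constructs a model for the core.
In Section \ref{sec:Absorption} we show that the shift and the model absorb each other, up to freely permuted summands, which proves the main theorem.
Arguments by mutual absorption are familiar from \cite{EffrosRosenberg,TomsWinter}.
Section \ref{sec:Conjugacy} concerns cocycle conjugacy and tensor products of shifts.

\subsection{Notation}
\label{sec:Notation}

Throughout, $G$ is a nontrivial countable torsion-free group, acting on itself by left translation.
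Tensor products of C*-algebras are minimal, and $K_*(A):=K_0(A)\oplus K_1(A)$.
For an abelian group $M$, we write $M/n:=M/nM$ and $M[n]:=\{x\in M\mid nx=0\}$, and $M^{(\N)}$ is a countably infinite direct sum of copies of $M$.

Let $\M$ be the stable symmetric monoidal $\infty$-category of modules over the K-theory spectrum $\one:=KU$.
Homotopy groups are graded by $\Z/2$, and $P/n$ is the cone of $n\cdot\id_P$.
Let $\M^G:=\mathrm{Fun}(BG,\M)$, with the diagonal tensor product.
The forgetful functor $\M^G\to\M$ detects equivalences, and we omit it from the notation.
Its left adjoint $\Ind$ satisfies
\[ D\otimes\Ind P\simeq\Ind(D\otimes P),\qquad(\Ind P)_{hG}\simeq P, \]
where $(-)_{hG}$ denotes homotopy orbits.
We use three standard facts.
\begin{enumerate}
\item[(K1)] The universal coefficient and K\"unneth sequences hold in $\M$ \cite[IV.4]{EKMM}.
Thus every graded homomorphism $\pi_*P\to\pi_*Q$ is induced by a map, a module is determined by its homotopy groups, and every direct sum decomposition of $\pi_*P$ is realized.
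Also $[\one/m,\one/m]\cong\Z/m$.
\item[(K2)] K-theory is a lax symmetric monoidal functor $K$ from C*-algebras to $\M$ that preserves inductive limits. On separable $G$-C*-algebras it induces an exact functor from $KK^G$ to the homotopy category of $\M^G$, preserving countable sums \cite{BEL,Bunke}.
If $A$ satisfies the UCT, then $K(A)\otimes K(A')\to K(A\otimes A')$ is an equivalence for all $A'$, by the K\"unneth theorem \cite{Schochet}.
\item[(K3)] If the torsion-free group $G$ satisfies the Baum--Connes conjecture with coefficients, then $K_*(C\rtimes_rG)\cong\pi_*(K(C)_{hG})$ for every separable $G$-C*-algebra $C$ \cite{Kranz,Bunke}.
The hypothesis holds for all groups with the Haagerup property \cite{HK}.
\end{enumerate}

A \textbf{cell structure} on $Z\in\M^G$ is a sequence $\one=Z_0\to Z_1\to\cdots$ with colimit $Z$, together with cofibre sequences $\Ind P_k\to Z_k\to Z_{k+1}$.
Its \textbf{attaching maps} are the adjoint maps $a_k\colon P_k\to Z_k$ in $\M$.

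\begin{lemma}
\label{lem:Split}
Let $Z$ have a cell structure, and let $D\in\M^G$.
If $\id_D\otimes a_k$ is null in $\M$ for every $k$, then
\[ D\otimes Z\simeq D\oplus\Ind\Big(\bigoplus_k D\otimes\Sigma P_k\Big), \]
and the inclusion of the first summand is induced by $Z_0\to Z$.
\end{lemma}

\begin{proof}
The map $\Ind(D\otimes P_k)\simeq D\otimes\Ind P_k\to D\otimes Z_k$ is adjoint to $\id_D\otimes a_k$, so it is null in $\M^G$.
Hence $D\otimes Z_{k+1}\simeq(D\otimes Z_k)\oplus\Ind(D\otimes\Sigma P_k)$.
Now pass to the colimit.
\end{proof}

\section{A family of groups}
\label{sec:Family}

Let $B$ be a countable CW complex with skeleta $B^k$, where $B^{-1}=\emptyset$ and $B/\emptyset=B_+$.
The quotient maps $B/B^{k-1}\to B/B^k$ define a self-map $q$ of the spectrum $\bigvee_{k\ge0}\Sigma^\infty(B/B^{k-1})$.
For $n\ge1$, define
\[ \E^n_*(B):=KU_*\big(\cone(q-n)\big). \]
Put $N_*:=\bigoplus_{k\ge0}KU_*(B,B^{k-1})$, and let a variable $t$ act on it by $q$.
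There is then an exact sequence
\begin{equation}
\label{eq:LES}
\cdots\to N_i\xrightarrow{\,t-n\,}N_i\to\E^n_i(B)\to N_{i-1}\xrightarrow{\,t-n\,}N_{i-1}\to\cdots.
\end{equation}
Informally, $\E^n_*(B)$ is the K-homology of $B$ with coefficients $\Z/n^{k+1}$ on the $k$-cells (see Remark \ref{rmk:SS}).

Now let $A$ be a separable unital C*-algebra such that $[1_A]$ has finite order or $K_0(A)$ is finitely generated.
We attach two positive integers to $A$.
\begin{enumerate}
\item If $[1_A]$ has finite order, $d(A)$ is this order.
Otherwise, $d(A)$ is the largest integer dividing the image of $[1_A]$ in $K_0(A)/\text{torsion}$.
\item $n(A)$ is the largest divisor $n$ of a power of $d(A)$ for which some homomorphism $K_0(A)\to\Z/n$ sends $[1_A]$ to $1$.
\end{enumerate}
To see that $n(A)$ exists, write $[1_A]=d(A)f+y$ with $y$ torsion.
A homomorphism as in (2) sends $y$ to a unit, so $n$ divides the order of $y$.
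For example, $n(\cO_{n+1})=n$ and $n(M_d)=1$, while $d(A)=n(A)=2$ for $A=M_2\oplus\cO_3$.

With $n=n(A)$, put
\[ \cR(A):=\big(K_*(A)/n\oplus K_*(A)[n]\big)^{(\N)}. \]

\begin{thm}
\label{thm:Main}
Let $G$ be a nontrivial countable torsion-free group satisfying the Baum--Connes conjecture with coefficients, and let $B$ be a countable CW model for $BG$.
Let $A$ be a separable unital C*-algebra in the UCT class such that $[1_A]$ has finite order or $K_0(A)$ is finitely generated.
Put $d=d(A)$ and $n=n(A)$.
Then, for $i=0,1$,
\[ K_i(A^{\otimes G}\rtimes_rG)\cong\E^n_i(B)\oplus\cR(A)\oplus\cS_i, \]
where:
\begin{enumerate}
\item if $[1_A]$ has finite order, then $\cS_i=0$;
\item otherwise,
\[ \cS_i=\Big(K_i(C^*_r(G))\oplus K_i(\bar A)\oplus\bigoplus_{m\ge2}K_i(\bar A^{\otimes m})^{(\N)}\Big)\otimes\Z[1/d], \]
for any $\bar A$ in the UCT class with $K_0(\bar A)\cong K_0(A)/\Z[1_A]$ and $K_1(\bar A)\cong K_1(A)$.
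\end{enumerate}
If no prime dividing $n$ is the order of an element of $H_*(G;\Z)$, then $\E^n_i(B)$ can be replaced by $\bigoplus_{k\equiv i\,(2)}H_k(G;\Z/n^{k+1})$.
\end{thm}

\begin{remark}
The summand $\cS_i$ is the one given by the method of \cite{CEKN}.
The new content is that the $d$-primary torsion splits off and equals $\E^n_i(B)\oplus\cR(A)$.
Without the Baum--Connes hypothesis, the proof computes the left-hand side of the assembly map.
\end{remark}

\begin{question}
What replaces $\E^n_*(B)$ when $G$ has an element whose order is not coprime to $n$?
\end{question}

\section{The groups \texorpdfstring{$\E^n_*(B)$}{E(B)} and homology}
\label{sec:Homology}

\begin{prop}
\label{prop:Homology}
Suppose that no prime dividing $n$ is the order of an element of $H_*(B;\Z)$.
Then
\[ \E^n_i(B)\cong L_i\oplus\bigoplus_{k\equiv i\ (2)}H_k(B;\Z/n^{k+1}), \]
where $L_i$ is a countable free $\Z/n$-module.
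\end{prop}

\begin{proof}
Every element of $N_*$ is killed by a power of $t$, so $t-n$ is invertible on $N_*[1/n]$.
By \eqref{eq:LES}, every element of $\E^n_*(B)$ is killed by a power of $n$.
We may therefore take coefficients in the ring $R$ obtained from $\Z$ by inverting all primes not dividing $n$.

The modules $H_j:=H_j(B;R)$ are torsion-free.
Choose a complement $C_j'$ to the cycles in the cellular chain module $C_j$; it is free.
Then $H_j(B,B^{k-1};R)$ is $H_j$ for $j>k$, is $H_k\oplus C'_k$ for $j=k$, and is zero for $j<k$.
These modules are torsion-free, and the differentials of the Atiyah--Hirzebruch spectral sequence vanish rationally.
Hence the spectral sequence of each pair $(B,B^{k-1})$ collapses.

Let $F_j\subset N_*$ consist of the classes coming from $B^j$.
This is an $R[t]$-submodule killed by $t^{j+1}$, and the $F_j$ exhaust $N_*$.
By the collapse,
\[ F_j/F_{j-1}\cong\big(H_j\otimes R[t]/(t^{j+1})\big)\oplus C_j', \]
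in degree $j$ modulo $2$, with $t$ acting as zero on $C_j'$.
On each of these quotients $t-n$ is injective.
So $\E^n_*(B)=N_*/(t-n)N_*$, and this group is filtered by the subgroups $\bar F_j:=F_j/(t-n)F_j$, with
\[ \bar F_j/\bar F_{j-1}\cong H_j/n^{j+1}\oplus C_j'/n. \]

This filtration splits.
Indeed, $\bar F_j$ is a module over $\Z/n^{j+1}$, and $H_j/n^{j+1}$ is flat, hence projective, over this Artinian ring.
Moreover, $C_j'\subset C_j=KU_j(B^j,B^{j-1};R)$ maps to elements of $F_j$ that are killed by $t$, so their images in $\bar F_j$ are killed by $n$.
Finally, $H_j/n^{j+1}\cong H_j(B;\Z/n^{j+1})$ because $H_{j-1}$ is torsion-free.
\end{proof}

\begin{remark}
\label{rmk:SS}
For any $B$, filtering by the skeleta $B^j$ gives a spectral sequence converging to $\E^n_*(B)$.
Its first page is zero in odd rows, and in even rows it is the complex
\[ \cdots\to C_2/n^3\to C_1/n^2\to C_0/n \]
induced by the cellular boundary.
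For the Klein bottle and $n=2$, this is $\Z/8\to(\Z/4)^2\to\Z/2$, with maps $(2,0)$ and $0$.
Since the $0$-cell is a retract, both $\E^2_0$ and $\E^2_1$ are $\Z/2\oplus\Z/4$.
On the other hand, $H_2(B;\Z/8)=\Z/2$.
So the hypothesis on torsion in \eqref{eq:Cuntz} cannot be dropped.
\end{remark}

\section{The shift and the K\"unneth formula}
\label{sec:Kunneth}

Let $A$ be as in Theorem \ref{thm:Main}.
Put $X:=K(A)$, and let
\[ \one\xrightarrow{\,e\,}X\to\bar X \]
be the cofibre sequence of the unit.
Inserting $e$ makes $S\mapsto X^{\otimes S}$ a $G$-equivariant diagram on the poset of finite subsets of $G$.
For any $R\subset G$, let $X^{\otimes R}$ be its colimit over the finite subsets of $R$.
By (K2),
\[ Y:=X^{\otimes G}\simeq K(A^{\otimes G})\quad\text{in }\M^G. \]

Since $G$ is torsion-free, it acts freely on its nonempty finite subsets.
Let $\mathcal F$ be a set of representatives for the orbits.

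\begin{lemma}
\label{lem:Kunneth}
Let $D\in\M^G$, and suppose that $\id_D\otimes e$ has a left inverse in $\M$.
Then
\[ D\otimes Y\simeq D\oplus\Ind\Big(\bigoplus_{F\in\mathcal F}D\otimes\bar X^{\otimes F}\Big), \]
and the inclusion of the first summand is induced by the unit $\one\to Y$.
\end{lemma}

\begin{proof}
For finite $F$, let $X^{\partial F}$ be the colimit of $X^{\otimes S}$ over the proper subsets $S$ of $F$.
The cube $(X^{\otimes S})_{S\subset F}$ is a tensor product of copies of $e$, so its total cofibre is $\bar X^{\otimes F}$.
That is, there is a cofibre sequence
\begin{equation}
\label{eq:Cube}
\Sigma^{-1}\bar X^{\otimes F}\xrightarrow{\,a_F\,}X^{\partial F}\to X^{\otimes F}\to\bar X^{\otimes F}.
\end{equation}
Let $Y_k$ be the colimit of $X^{\otimes S}$ over $|S|\le k$.
Then $Y_0=\one$, the colimit of the $Y_k$ is $Y$, and $Y_{k+1}$ is the pushout of
\[ Y_k\leftarrow\bigoplus_{|F|=k+1}X^{\partial F}\to\bigoplus_{|F|=k+1}X^{\otimes F}. \]
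The group $G$ permutes these summands freely.
So we have a cell structure on $Y$, whose attaching maps are sums of maps factoring through the $a_F$, $F\in\mathcal F$.

By hypothesis, $D\otimes X\to D\otimes\bar X$ has a section in $\M$.
Using flips to bring $D$ next to each factor in turn, we obtain a section of $D\otimes X^{\otimes F}\to D\otimes\bar X^{\otimes F}$.
By \eqref{eq:Cube}, $\id_D\otimes a_F$ is null, and Lemma \ref{lem:Split} applies.
\end{proof}

\begin{remark}
For $A=\cO_{n+1}$ we have $X\simeq\one/n$ and $\bar X\simeq\Sigma\one$, and the flip acts on $\bar X\otimes\bar X$ by $-1$.
The cells of $Y$ are therefore the oriented simplices with vertices in $G$, and the cellular differential is $n$ times the augmented simplicial boundary.
With two factors, this recovers the action of the flip on the Tor term found in \cite{EST}.
The full simplex on $G$ is a model for $EG$, which suggests the next construction.
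\end{remark}

\section{A model for the core}
\label{sec:Model}

Let $E$ be the universal cover of $B$.
For $k\ge0$, define
\[ W_k:=\cone\big(\one\otimes E^{k-1}_+\to\one\big)\in\M^G, \]
so that $W_0=\one$.
The inclusions of skeleta give maps $q_k\colon W_k\to W_{k+1}$, and hence a self-map $q$ of $\bigoplus_kW_k$.
Define
\[ T:=\cone(q-n)\in\M^G. \]
We call the map $\one=W_0\to T$ the unit of $T$.

\begin{prop}
\label{prop:Model}
\begin{enumerate}
\item $\pi_*(T_{hG})\cong\E^n_*(B)$.
\item In $\M$, the module $T$ is a direct sum of suspensions of $\one/n$.
\item Let $D\in\M^G$ be such that $n\cdot\id_D$ is null in $\M$.
Then $D\otimes T\simeq D\oplus\Ind J$, where $J$ is a countable sum of suspensions of $D$, and the inclusion of $D$ is induced by the unit of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): We have $(W_k)_{hG}\simeq\one\otimes(B/B^{k-1})$, and homotopy orbits commute with sums and cones.

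(2): As $E$ is contractible, the reduced homology of $E^{k-1}$ is free and concentrated in degree $k-1$.
So in $\M$, the module $W_k$ is a sum of copies of $\Sigma^k\one$.
Since $\pi_1\one=0$, each $q_k$ is null in $\M$.
Thus $T\simeq\bigoplus_kW_k/n$ in $\M$.

(3): Let $T_k$ be the cone of $q-n\colon\bigoplus_{j<k}W_j\to\bigoplus_{j\le k}W_j$, and let $\iota_k\colon W_k\to T_k$ be the canonical map.
Then $T_0=\one$, the colimit of the $T_k$ is $T$, and $T_{k+1}$ is the pushout of
\[ T_k\xleftarrow{\,n\iota_k\,}W_k\xrightarrow{\,q_k\,}W_{k+1}. \]
There is a cofibre sequence $\Ind P_k\to W_k\to W_{k+1}$, where $P_k$ is a sum of copies of $\Sigma^k\one$ indexed by the $k$-cells of $B$.
So $T$ has a cell structure in which every attaching map is $n$ times another map.
Such maps become null on tensoring with $D$, and Lemma \ref{lem:Split} applies.
\end{proof}

\section{Absorption}
\label{sec:Absorption}

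Put $d=d(A)$ and $n=n(A)$, and let $\Gamma$ be the fibre of $\one\to\one[1/d]$.
Its homotopy is $\Z[1/d]/\Z$ in odd degree.
This is the K-theory of the algebra $\mathcal F_{1,d^\infty}$ of \cite{Tikuisis}, and we use it to isolate the $d$-primary torsion (compare the proof of \cite[Theorem 6.1]{Tikuisis}).
Set
\[ Y':=\Gamma\otimes Y\in\M^G. \]
Let $V\in\M$ be the underlying module of $Y'$, and let $\V:=(V\oplus\Sigma V)^{(\N)}$.
If $[1_A]$ has finite order, then $e$ vanishes after inverting $d$, so $Y[1/d]\simeq0$ and $Y'\simeq Y$.

\begin{lemma}
\label{lem:Torsion}
\begin{enumerate}
\item Let $P\in\M$ satisfy $n\,\pi_*P=0$.
Then $n\cdot\id_P$ is null, the map $P\to P\otimes X^{\otimes R}$ has a left inverse for every $R\subset G$, and $\Sigma P$ is a retract of $P\otimes\bar X$.
\item $n\,\pi_*V=0$.
\item $\pi_0\V\cong\pi_1\V\cong\cR(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We also write $e$ for $[1_A]$.
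Fix $\phi\colon K_0(A)\to\Z/n$ with $\phi(e)=1$.
Let $p$ be a prime dividing $d$, and let $p^r$ be the exact power of $p$ dividing $n$.
We claim that
\begin{equation}
\label{eq:Divisible}
p^re=p^{r+1}x\quad\text{for some }x\in K_0(A).
\end{equation}
Otherwise $e$ has order $p^{r+1}$ in $K_0(A)/p^{r+1}$.
As $\Z/p^{r+1}$ is self-injective, some homomorphism $K_0(A)\to\Z/p^{r+1}$ then sends $e$ to $1$.
Together with $\phi$ it gives such a homomorphism to $\Z/np$, against the choice of $n$.

(1): A bounded abelian group is a direct sum of cyclic groups.
By (K1), $P$ is a sum of suspensions of modules $\one/p^s$ with $p^s\mid n$, and $n\cdot\id_P$ is null.
Hence $P\to P/n$ has a left inverse.
Realizing $\phi$ by a map $X\to\one/n$, we see that $P\to P/n$ factors through $\id_P\otimes e$.
So $\id_P\otimes e$ has a left inverse.
The same applies to $P\otimes X^{\otimes S}$ for finite $S$.
Thus $P\otimes X^{\otimes R}$ is a sequential colimit of split injections starting from $P$, and $P$ is a direct summand of it.

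For the last assertion we may assume $P=\one/p^s$ with $1\le s\le r$.
By \eqref{eq:Divisible}, $e-px$ is killed by $p^r$, and $\phi$ sends it to a unit modulo $p^r$.
So it generates a direct summand $\Z/p^r$ of $K_0(A)$.
By the K\"unneth formula, $\Tor(\Z/p^s,\Z/p^r)\cong\Z/p^s$ is a direct summand of $\pi_1(P\otimes X)$.
Since $P\otimes X\simeq P\oplus(P\otimes\bar X)$ and $\pi_1P=0$, it is a direct summand of $\pi_1(P\otimes\bar X)$.
Now use (K1).

(2): By \eqref{eq:Divisible} and induction, $p^re^{\otimes j}=p^{r+j}x^{\otimes j}$ for all $j\geq1$.
The homotopy groups of any module of the form $\Gamma\otimes P$ are $d$-power torsion.
A $p$-primary element of $\pi_*V$ therefore comes from some $z\in\pi_*(\Gamma\otimes X^{\otimes S})$ with $S$ finite and $p^jz=0$.
After adding $j$ further factors, $p^rz$ becomes $p^{r+j}z\otimes x^{\otimes j}=0$.

(3): We have $V\oplus\Sigma V\simeq V/n\simeq X^{\otimes G}/n$, and the last module is the colimit of the $X^{\otimes j}/n$ along split injections.
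All the homotopy groups involved are countable direct sums of cyclic groups of prime power order, and we need only determine which cyclic groups occur.
Those occurring in
\[ \pi_*(X/n)\cong K_*(A)/n\oplus K_*(A)[n] \]
all occur.
No others do, because $X^{\otimes j}/n$ is a retract of $(X/n)^{\otimes j}$, and a tensor product of two modules of the form $\one/p^s$ is either zero or a sum of two suspensions of one of the factors.
\end{proof}

The next lemma shows that $Y'$ already contains all the induced summands that we shall need to add to it.

\begin{lemma}
\label{lem:Absorb}
$\Ind\V$ is a direct summand of $Y'$ in $\M^G$.
Consequently, $Y'\simeq Y'\oplus\Ind J$ for every retract $J$ of $\V$.
If $[1_A]$ has finite order, this equivalence can be chosen to carry the unit $\eta\colon\one\to Y$ to $(\eta,0)$.
\end{lemma}

\begin{proof}
Fix $g\ne1$ in $G$, and let $S:=\{g^{2^j}\mid j\ge0\}$.
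A nonzero difference $2^a-2^b$ determines $a$ and $b$.
Hence
\begin{equation}
\label{eq:Sidon}
F\subset S,\quad|F|\ge2,\quad hF\subset S\quad\Longrightarrow\quad h=1.
\end{equation}
Partition $S$ into an infinite set $S_0$ and finite sets $F_1,F_2,\dots$, where $|F_i|=2$ for even $i$ and $|F_i|=3$ for odd $i$.
By \eqref{eq:Sidon}, the sets $hF_i$ ($h\in G$, $i\ge1$) are pairwise distinct.
Let $\mathcal G$ be the family of these sets.

We first construct a map out of $Y$.
For $F\in\mathcal G$ and finite $R\subset G$, let $Q_F(R)$ be the total cofibre of the cube $(X^{\otimes(R\setminus F')})_{F'\subset F}$.
It is $\bar X^{\otimes F}\otimes X^{\otimes(R\setminus F)}$ if $F\subset R$, and it is zero otherwise.
The maps $X^{\otimes R}\to Q_F(R)$ are natural in $R$ and compatible with the action of $G$.
For each $R$ only finitely many $Q_F(R)$ are nonzero, so they give a natural map
\[ X^{\otimes R}\to\prod_{F\in\mathcal G}Q_F(R)\simeq\bigoplus_{F\in\mathcal G}Q_F(R). \]
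Taking the colimit over $R$, we obtain a map in $\M^G$,
\[ \Psi\colon Y\to\Ind\Big(\bigoplus_i\bar X^{\otimes F_i}\otimes X^{\otimes(G\setminus F_i)}\Big). \]
It vanishes on the unit, since $Q_F(\emptyset)=0$.

Put $V_0:=\Gamma\otimes X^{\otimes S_0}\simeq V$ and $P_i:=\bar X^{\otimes F_i}\otimes V_0$.
By Lemma \ref{lem:Torsion} (1) and (2), the quotient map $X^{\otimes F_i}\otimes V_0\to P_i$ has a section, as in the proof of Lemma \ref{lem:Kunneth}.
Let $\sigma_i\colon P_i\to Y'$ be this section followed by the canonical map to $Y'$.
By \eqref{eq:Sidon}, the only member of $\mathcal G$ contained in $F_i\cup S_0$ is $F_i$.
Therefore $(\id_\Gamma\otimes\Psi)\circ\sigma_i$ is the canonical map
\[ P_i\to\bar X^{\otimes F_i}\otimes\Gamma\otimes X^{\otimes(G\setminus F_i)} \]
into the summand indexed by $F_i$.
This has a left inverse $\rho_i$, by Lemma \ref{lem:Torsion} (1).
It follows that $\Ind(\bigoplus_i\rho_i)\circ(\id_\Gamma\otimes\Psi)$ is a left inverse to the map $\Ind(\bigoplus_iP_i)\to Y'$ adjoint to $(\sigma_i)_i$.

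By Lemma \ref{lem:Torsion} (1) again, $\Sigma^{|F_i|}V$ is a retract of $P_i$.
So $\V$ is a retract of $\bigoplus_iP_i$, and $\Ind\V$ is a direct summand of $Y'$, with a projection that factors through $\id_\Gamma\otimes\Psi$.
Finally, $\V\simeq\V^{(\N)}$, so the Eilenberg swindle gives $\V\simeq\V\oplus J$ for any retract $J$ of $\V$.
The resulting equivalence $Y'\simeq Y'\oplus\Ind J$ changes only the summand $\Ind\V$, in which the unit has zero component.
\end{proof}

\begin{thm}
\label{thm:Equivariant}
In $\M^G$ we have
\[ Y\simeq T\oplus\Ind\V\oplus Y[1/d]. \]
If $[1_A]$ has finite order, then the last summand is zero, and the equivalence can be chosen to carry the unit of $Y$ to the unit of $T$.
\end{thm}

\begin{proof}
Consider the cofibre sequence $Y'\to Y\to Y[1/d]$.
On the spectrum of non-equivariant maps from $Y[1/d]$ to $Y'$, multiplication by $n$ is both invertible and, by Lemma \ref{lem:Torsion}, null.
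So this spectrum is zero, and hence so are its homotopy fixed points.
Thus $Y\simeq Y'\oplus Y[1/d]$ in $\M^G$.

By Proposition \ref{prop:Model} (2), $n\,\pi_*T=0$ and $T[1/d]\simeq0$.
In particular, $Y'\otimes T\simeq Y\otimes T$.
We compute this object in two ways.
By Lemma \ref{lem:Torsion} and Proposition \ref{prop:Model} (3), it is $Y'\oplus\Ind J_1$, with $J_1$ a countable sum of suspensions of $V$.
By Lemma \ref{lem:Torsion} (1), Lemma \ref{lem:Kunneth} applies with $D=T$, so after a flip it is also $T\oplus\Ind J_2$ for some $J_2$.
Using Lemma \ref{lem:Absorb}, we get
\[ Y'\simeq Y'\oplus\Ind J_1\simeq Y\otimes T\simeq T\otimes Y\simeq T\oplus\Ind J_2. \]
Forgetting the action shows that $J_2$ is a retract of $V$, so $J_2\oplus\V\simeq\V$.
By Lemma \ref{lem:Absorb} once more,
\[ Y'\simeq Y'\oplus\Ind\V\simeq T\oplus\Ind(J_2\oplus\V)\simeq T\oplus\Ind\V. \]
When $[1_A]$ has finite order, each of these equivalences respects units, the unit having zero component in the induced summands.
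\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take homotopy orbits in Theorem \ref{thm:Equivariant}.
By (K3), Proposition \ref{prop:Model} (1) and Lemma \ref{lem:Torsion} (3),
\[ K_i(A^{\otimes G}\rtimes_rG)\cong\E^n_i(B)\oplus\cR(A)\oplus\pi_i\big(Y[1/d]_{hG}\big). \]
The last term is zero if $[1_A]$ has finite order.

Otherwise, some homomorphism $K_0(A)\to\Z$ sends $[1_A]$ to $d$.
So Lemma \ref{lem:Kunneth} applies to $D=\one[1/d]$ with the trivial action, and
\[ Y[1/d]_{hG}\simeq\Big(\one_{hG}\oplus\bigoplus_{F\in\mathcal F}\bar X^{\otimes F}\Big)[1/d]. \]
Here $\bar X\simeq K(\bar A)$ by (K1), and $\pi_*(\one_{hG})\cong K_*(C^*_r(G))$ by (K3).
The family $\mathcal F$ contains one singleton and, by \eqref{eq:Sidon}, infinitely many sets of each size $m\ge2$.
This gives $\cS_i$.

The final statement follows from Proposition \ref{prop:Homology}.
Indeed, $\Z/n$ is a direct summand of $K_0(A)/n$, so $L_i\oplus\cR(A)\cong\cR(A)$.
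\end{proof}

\section{Cocycle conjugacy and tensor products}
\label{sec:Conjugacy}

Write $\beta_A$ for the Bernoulli shift of $G$ on $A^{\otimes G}$.
We use the following case of the classification theorem of Gabe and Szab\'o \cite{GS}.
Let a countable amenable group $G$ act by pointwise outer actions on unital Kirchberg algebras $C_1$ and $C_2$.
If some $KK^G$-equivalence carries the class of the unital map $\C\to C_1$ to that of $\C\to C_2$, then the actions are cocycle conjugate.

\begin{thm}
\label{thm:Conjugacy}
Let $G$ be a nontrivial countable torsion-free amenable group.
Let $A_1,A_2$ be unital Kirchberg algebras in the UCT class whose unit classes have finite order.
The following are equivalent.
\begin{enumerate}
\item $\beta_{A_1}$ and $\beta_{A_2}$ are cocycle conjugate;
\item $A_1^{\otimes\N}\cong A_2^{\otimes\N}$;
\item $n(A_1)=n(A_2)$ and $\cR(A_1)\cong\cR(A_2)$.
\end{enumerate}
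\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3): Let $A$ be either algebra, so that $V\simeq K(A^{\otimes\N})$.
By Lemma \ref{lem:Torsion}, $n=n(A)$ kills $\pi_*V$, and the map $\one/n\to V/n$ induced by the unit has a left inverse.
So $n(A)$ is the order of the unit in $K_0(A^{\otimes\N})$.
By the same lemma, $\cR(A)\cong K_*(A^{\otimes\N})^{(\N)}$.

(3) $\Rightarrow$ (1): The two algebras have the same $T$ and, by Lemma \ref{lem:Torsion} (3), the same $\V$.
So Theorem \ref{thm:Equivariant} gives an equivalence $K(A_1^{\otimes G})\simeq K(A_2^{\otimes G})$ in $\M^G$ that respects units.

We lift it to $KK^G$.
The functor of (K2) induces a map $KK^G(C,C')\to[K(C),K(C')]$.
For $C=C_0(G)$ both sides are $K_0(C')$ and the map is bijective.
It is therefore bijective for all $C$ in the localizing subcategory $\mathcal L$ generated by $C_0(G)$.
Every separable $G$-C*-algebra $C$ that satisfies the UCT lies in $\mathcal L$.
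Indeed, cellular approximation gives a morphism $P\to C$ with $P\in\mathcal L$ that is bijective on K-theory.
By the UCT it is invertible in $KK$, and as $G$ is torsion-free and amenable it is then invertible in $KK^G$ \cite{HK,MN}.
Applying this to $\C$, $A_1^{\otimes G}$ and $A_2^{\otimes G}$, we obtain a $KK^G$-equivalence that respects the unital maps from $\C$.

The algebras $A_j^{\otimes G}$ are Kirchberg algebras.
For $g\ne1$ and nonscalar $a\in A_j$, the copies of $a$ at $g,g^2,\dots$ form a central sequence that the shift by $g$ moves by a fixed positive distance.
So the shifts are pointwise outer, and \cite{GS} applies.
\end{proof}

The cocycle conjugacy classes of these shifts form a semigroup under $\otimes$, since $\beta_{A_1}\otimes\beta_{A_2}=\beta_{A_1\otimes A_2}$.
Theorem \ref{thm:Conjugacy} shows that every element is idempotent.

\begin{cor}
Let $G$ be as in Theorem \ref{thm:Conjugacy}.
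\begin{enumerate}
\item If $A$ is a unital UCT Kirchberg algebra with $[1_A]$ of finite order, then $\beta_A\otimes\beta_A$ is cocycle conjugate to $\beta_A$.
\item For $m,n\ge1$, the action $\beta_{\cO_{m+1}}\otimes\beta_{\cO_{n+1}}$ is cocycle conjugate to $\beta_{\cO_{\gcd(m,n)+1}}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), note that $(A\otimes A)^{\otimes\N}\cong A^{\otimes\N}$.
For (2), put $c=\gcd(m,n)$ and $A=\cO_{m+1}\otimes\cO_{n+1}$.
By the K\"unneth formula both K-groups of $A$ are $\Z/c$, and the unit generates $K_0(A)$.
So $n(A)=c$ and $\cR(A)\cong(\Z/c)^{(\N)}$, as for $\cO_{c+1}$.
\end{proof}

For $n\ge2$, the action $\beta_{\cO_{n+1}}$ is thus self-absorbing.
It is not strongly self-absorbing, since $K_1(\cO_{n+1}^{\otimes G})\ne0$, whereas strongly self-absorbing algebras in the UCT class have trivial $K_1$ \cite{TomsWinter}.

\end{document}
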